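\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{\textbf{The Sharp Stability Threshold of the Nonlocal Eigenvalue Problem in Every Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the radial nonlocal eigenvalue problem (NLEP)
\[
\Delta\phi-\phi+pw^{p-1}\phi-\gamma(p-1)\frac{\int_{\R^N}w^{r-1}\phi\,dx}{\int_{\R^N}w^r\,dx}\,w^p=\lambda\phi ,
\]
where $w$ is the ground state of $\Delta w-w+w^p=0$ in $\R^N$. For every $N\ge2$, every Sobolev subcritical $p>1$ and every $r>1$, we prove that strict spectral stability holds for all $\gamma>1$ if and only if $r\ge N(p-1)/2$. Chi, Kong and Wei recently obtained this for $N=1$, where they also showed that large $\gamma$ always gives stability. We show that the latter property fails in higher dimensions: if $N\ge5$, $1<r<\frac{4(N-1)}{3(N-2)}$ and $p$ is close to the Sobolev exponent, no real $\gamma$ is stable. The main new ingredient is that $|\nabla w|/(|x|w)$ is a complete Bernstein function of $w^{(p-1)/2}$.
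\end{abstract}

\section{Introduction}

In the singular limit, the linear stability of a spike in the Gierer--Meinhardt, Gray--Scott and related systems is decided by a nonlocal eigenvalue problem \cite{WWbook}. In $\R^N$ it reads
\begin{equation}\label{nlep}
L_\gamma\phi:=L_0\phi-\gamma(p-1)\frac{\int w^{r-1}\phi\,dx}{\int w^r\,dx}\,w^p=\lambda\phi,\qquad L_0:=\Delta-1+pw^{p-1}.
\end{equation}
Here $r>1$ and $1<p<p_S$, where $p_S=\frac{N+2}{N-2}$ for $N\ge3$ and $p_S=\infty$ for $N\le2$. The function $w$ is the unique positive radial solution of $\Delta w-w+w^p=0$ that vanishes at infinity \cite{Kwong}. The nonlocal term vanishes on the orthogonal complement of the radial functions, so we let $L_\gamma$ act in $L^2_{\rm rad}$ with domain $H^2_{\rm rad}$.

Wei \cite{Wei99} proved stability for all $\gamma>1$ when $r=2$ and $p\le1+4/N$, and when $r=p+1$. Further criteria for stability and instability are given in \cite{Wei00}. Wei and Zhang \cite{WZ01} treated $2<r<p+1$ under additional inequalities between the parameters, and Wei and Winter \cite{WW03} treated $r=p$ for a range of $\gamma$.

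For $N=1$, Chi, Kong and Wei \cite{CKW} classified all $p,r>1$ and $\Re\gamma\ge0$. For real $\gamma$ they found that stability is equivalent to $\gamma>1$ if $r\ge(p-1)/2$. Otherwise it is equivalent to $\gamma>\gamma_H$, for some finite $\gamma_H>1$. Their proof computes the spectral weights of $L_0$ from hypergeometric formulas. When $N\ge2$, neither $w$ nor these weights are explicit.

In this paper we find the sharp threshold in every dimension and in the whole subcritical range. We also show that the one-dimensional picture below the threshold does not persist in general.

\subsection{Main results}

\begin{definition}
$L_\gamma$ is \emph{strictly spectrally stable} if $\sup\{\Re\lambda:\lambda\in\sigma(L_\gamma)\}<0$.
\end{definition}

As in \cite{CKW}, $N_+(L_\gamma)$ is the total algebraic multiplicity of the eigenvalues with $\Re\lambda>0$. Put
\[
G(\lambda):=\frac{p-1}{\int w^r\,dx}\int w^{r-1}(L_0-\lambda)^{-1}w^p\,dx,\qquad r_c:=\frac{N(p-1)}2 .
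\]

\begin{theorem}\label{main}
Let $N\ge2$, $1<p<p_S$ and $r>1$.
\begin{enumerate}
\item[(i).] If $r\ge r_c$, then $\Im G(i\omega)>0$ for every $\omega>0$. For real $\gamma$,
\[
N_+(L_\gamma)=\begin{cases}1,&\gamma<1,\\0,&\gamma\ge1,\end{cases}\qquad
\sigma(L_\gamma)\cap i\R=\begin{cases}\varnothing,&\gamma\ne1,\\ \{0\},&\gamma=1,\end{cases}
\]
and $L_\gamma$ is strictly spectrally stable if and only if $\gamma>1$.
\item[(ii).] $\ker L_1=\operatorname{span}\{w\}$. The zero eigenvalue has algebraic multiplicity one if $r\ne r_c$, and two if $r=r_c$.
\item[(iii).] If $r=r_c$, then $G''(0)>0>G'''(0)$. As $\gamma\to1$ in $\C$, the two small eigenvalues are
\begin{equation}\label{expansion}
\lambda_\pm=\pm i\sqrt{\frac{2(\gamma-1)}{G''(0)}}+\frac{G'''(0)}{3G''(0)^2}(\gamma-1)+O(|\gamma-1|^{3/2}).
\end{equation}
\item[(iv).] If $r<r_c$, then $L_\gamma$ has at least two positive eigenvalues for all $\gamma>1$ close to $1$. If moreover $r$ is sufficiently close to $r_c$, there is $\gamma_H>1$ such that $N_+(L_\gamma)=2$ for $1<\gamma<\gamma_H$, and a real $\gamma$ gives strict spectral stability if and only if $\gamma>\gamma_H$.
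\end{enumerate}
\end{theorem}

\begin{theorem}\label{never}
Let $N\ge5$ and $1<r<\frac{4(N-1)}{3(N-2)}$. If $p<p_S$ is sufficiently close to $p_S$, then $L_\gamma$ has a positive eigenvalue for every $\gamma\in\R$.
\end{theorem}

\begin{remark}
The main assertion is part (i). The instability near $\gamma=1$ in part (iv) is elementary and known; see \cite{Wei00,WZ01}. For $N\ge2$ we do not determine the stable set of $\gamma$ for every $r<r_c$, nor the shape of the stable region for nonreal $\gamma$. Theorem~\ref{never} shows that the answer to the first question differs from the one in \cite{CKW}.
\end{remark}

Together with \cite{CKW} for $N=1$, Theorem~\ref{main} gives the following.

\begin{corollary}
Let $N\ge1$, $1<p<p_S$ and $r>1$. Then $L_\gamma$ is strictly spectrally stable for all $\gamma>1$ if and only if $p\le1+2r/N$.
\end{corollary}

Section~\ref{s2} proves convexity properties of $w$ and of the principal eigenfunction of $L_0$. Section~\ref{s3} reduces the problem to the function $G$. In Section~\ref{s4} we count sign changes along the semigroup $e^{tL_0}$, by the method of Sturm and Karlin \cite{Karlin}. This yields a differential inequality, from which $\Im G(i\omega)>0$ follows by an argument in the spirit of P\'olya's criterion. The reduction to $G$ and the eigenvalue count in Section~\ref{s5} follow \cite{CKW}.

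\section{Preliminaries: The Ground State and the Local Operator}\label{s2}

We use the following standard facts \cite{Kwong,CGNT}. With $\rho=|x|$, the function $w$ is real analytic, $w_\rho<0$ for $\rho>0$, and $w_\rho/w\to-1$ at infinity. On radial functions $L_0$ has a simple eigenvalue $s_0>0$, with an eigenfunction $\Phi>0$ satisfying $\Phi_\rho/\Phi\to-\sqrt{1+s_0}$. The rest of its spectrum is negative and bounded away from $0$.

Set
\[
n=N-1,\qquad b=\frac2{p-1},\qquad c=\frac b{1+b},\qquad \delta=2b-(N-2).
\]
Subcriticality means $\delta>0$. We regard radial functions as functions of
\[
\xi=w^{1/b}\in(0,\xi_0],\qquad\text{or of}\qquad X=\xi^2=w^{p-1}\in(0,X_0].
\]
Analytic radial functions are analytic in $\xi$ up to and including $\xi_0$. A prime denotes $d/d\xi$, and $\dot f=\partial f=\xi f'$. Let
\[
\Sigma=\Big(\frac{w_\rho}w\Big)^2,\quad S=-\frac{w_\rho}{\rho w},\quad h=-\frac{\rho w_\rho}w=\frac\Sigma S,\quad Y=\Sigma+c\xi^2,\quad \Lambda=\frac{\dot S}S .
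\]
Since $d/d\rho=-b^{-1}\sqrt\Sigma\,\partial$, the equation for $w$ becomes
\begin{equation}\label{sys}
\dot Y+2bY=2b(1+nS),\qquad S=\frac{\sqrt\Sigma}\rho,\qquad \rho=b\int_\xi^{\xi_0}\frac{d\zeta}{\zeta\sqrt{\Sigma(\zeta)}} .
\end{equation}
Differentiating the second relation and using the first, we get
\begin{equation}\label{alg}
\dot\Sigma=2\Lambda\Sigma-2bS,\qquad (b+\Lambda)\Sigma=b(NS+1-\xi^2).
\end{equation}
At $\xi_0$ we have $\Sigma=0$, $\dot\Sigma=-2bS<0$ and $X_0-1=NS>0$. As $\xi\to0$ we have $\Sigma\to1$, $S\to0$, $S/\xi\to\infty$ and $\Lambda\to0$.

The conjugated operator $\cL=w^{-1}L_0w$ is self-adjoint for $\langle f,g\rangle=\int fg\,w^2dx$, and
\begin{equation}\label{cL}
b^2\cL=\Sigma\,\partial(\partial+b)+b(1-\xi^2)\partial+2b\xi^2 .
\end{equation}
With $V=(p-1)X$, $v=(b-h)/2$ and $\varphi=\Phi/w$, the usual identities for $L_0$ read
\begin{equation}\label{ids}
\cL v=1,\qquad \cL1=V,\qquad \cL V=(p-1)V(1+p\Sigma),\qquad \cL\varphi=s_0\varphi .
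\end{equation}

\subsection{The ground state}

A nonnegative function $F$ on $(0,\infty)$ is a \emph{complete Bernstein function}, written $F\in\mathcal B$, if it extends holomorphically to $\C\setminus(-\infty,0]$ with $\Im F\ge0$ in the upper half-plane. By \cite[Chapter 6]{SSV}, this is equivalent to
\begin{equation}\label{rep}
F(\xi)=\int_{[0,\infty]}\frac{\xi(1+u)}{\xi+u}\,d\varrho(u)
\end{equation}
for a finite positive measure $\varrho$. Put $\cI F(\xi)=2b\int_0^1t^{2b-1}F(t\xi)\,dt$.

\begin{lemma}\label{cbf}
$S$ and $Y=1+n\,\cI S$ are restrictions of functions in $\mathcal B$.
\end{lemma}

\begin{proof}
We construct a rescaled ground state, with $\xi_0=1$, as a fixed point. The set $\mathcal K=\{Y\in\mathcal B:Y(1)=c\}$ is convex, and compact for locally uniform convergence in the slit plane. For $Y\in\mathcal K$, formula \eqref{rep} gives
\[
\Sigma:=Y-c\xi^2=(1-\xi)C(\xi),\qquad C(\xi)=c\xi+\int\frac{\xi}{\xi+u}\,d\varrho(u).
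\]
Define $\rho$ and $S$ by the last two formulas in \eqref{sys}. With $\xi_t=1+t(\xi-1)$,
\begin{equation}\label{invS}
\frac1{S(\xi)}=\frac b{\sqrt{C(\xi)}}\int_0^1\frac{dt}{\sqrt t\,\xi_t\sqrt{C(\xi_t)}} .
\end{equation}
So $1/S$ is holomorphic in the slit plane and positive on $(0,\infty)$.

\textbf{Step 1: $S\in\mathcal B$.} On the ray $\arg\xi=\tau\in(0,\pi)$ we have $\arg C\in[0,\tau]$, $|C|\ge c|\xi|\cos(\tau/2)$ and $\arg(1-\xi)\in[\tau-\pi,0]$. Hence $\arg\Sigma^{-1/2}\in[-\frac\tau2,\frac{\pi-\tau}2]$. By Cauchy's theorem,
\[
\rho(\xi)=-ib\int_1^\infty\frac{d\zeta}{\zeta\sqrt{|\Sigma(\zeta)|}}+b\int_1^\infty\frac{dt}{t\sqrt{\Sigma(t\xi)}} .
\]
Thus $\rho\ne0$ and $\arg\rho\in[-\frac\pi2,\frac{\pi-\tau}2]$, so $-\pi<\arg(1/S)\le\pi-\tau$ on the ray. The function $\arg(1/S)$ is therefore bounded and harmonic in the upper half-plane, and it vanishes on $(0,\infty)$. By the maximum principle it is at most $\pi-\tau$ in the sector $0<\arg\xi<\tau$. Letting $\tau\to\pi$ gives $\Im S\ge0$.

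\textbf{Step 2: The fixed point.} Put $k=\min\{n,c/\cI S(1)\}$ and $\alpha=c-k\,\cI S(1)\ge0$. The map $Y\mapsto\alpha+k\,\cI S$ sends $\mathcal K$ into itself. It is continuous by \eqref{invS} and dominated convergence, so it has a fixed point by the Schauder--Tychonoff theorem. There $\dot Y+2bY=2b(\alpha+kS)$. Since $\Sigma\le c$ on $(0,1]$, the function $\rho$ maps $(0,1]$ onto $[0,\infty)$. Hence $W(\rho)=\xi(\rho)^b$ decreases to $0$ and solves
\[
W_{\rho\rho}+\frac k\rho W_\rho-\alpha W+W^p=0,\qquad W(0)=1,\quad W_\rho(0)=0 .
\]

Suppose $\alpha=0$. From $S(t\xi)\ge tS(\xi)$ we get $Y\ge\frac{2bk}{2b+1}S$. As $k\le n<2b+1$, the function $h=-\rho W_\rho/W$ satisfies
\[
\frac{\rho h_\rho}h=1-k+\frac{\Sigma+\xi^2}S\ge1-\frac k{2b+1}>0 .
\]
So $W$ and $W_\rho=-\sqrt\Sigma\,W$ decay faster than any power of $\rho$. This is impossible, because $\rho^kW_\rho$ is negative and decreasing. Therefore $\alpha>0$ and $k=n$. By uniqueness, $w(x)=\alpha^{-b/2}W(|x|/\sqrt\alpha)$, and the lemma follows by rescaling.
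\end{proof}

Neither $S$ nor $Y$ is affine, since $S$ and $Y-1$ vanish at $0$ with infinite slope. Differentiating the kernel in \eqref{rep}, we find for $F=S$ and $F=Y$ that
\begin{equation}\label{cb1}
0<\dot F<F,\qquad F''<0<F''',\qquad (\xi^3F'')'<0,\qquad F/\xi\ \text{is decreasing and convex}.
\end{equation}
In particular $0<\Lambda<1$ and $\dot\Lambda\le\Lambda(1-\Lambda)$. In the variable $X$,
\begin{equation}\label{cb2}
0<Y_X\le-2XY_{XX},\qquad \frac32\le-\frac{XY_{XXX}}{Y_{XX}}\le\frac52 .
\end{equation}
Indeed, for $f=\xi/(\xi+u)\in[0,1]$ the quantities $Xf_X$, $-X^2f_{XX}$ and $X^3f_{XXX}$ equal $\dot f$ times $\frac12$, $\frac14(1+2f)$ and $\frac38(1+2f+2f^2)$, respectively. Thus $\Sigma$ is strictly concave both in $\xi$ and in $X$.

The next lemma transfers such information to solutions of Riccati equations.

\begin{lemma}\label{contact}
Let $u,\ell$ be smooth on $(0,\xi_0]$ and $\Sigma\dot u=\cF(\xi,u)$, where $\cF$ is smooth and $\cF(\xi_0,\cdot)$ is affine with positive slope. Put $R=\cF(\xi,\ell)-\Sigma\dot\ell$.
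\begin{enumerate}
\item[(a)] Suppose $u=\ell$ and $\dot u<\dot\ell$ at $\xi_*<\xi_0$. Let $\xi_1<\xi_*<\xi_2$ be the adjacent zeros of $u-\ell$, with $\xi_1=0$ or $\xi_2=\xi_0$ if there is none on that side. Then $R(\xi_*)<0\le R(\xi_2)$, and $R(\xi_1)\ge0$ if $\xi_1>0$.
\item[(b)] Suppose $u\ge\ell$, with equality at $0<\xi_1<\xi_2\le\xi_0$. Then each of $R'''$ and $R_{XXX}$ is nonnegative somewhere in $[\xi_1,\xi_2]$.
\end{enumerate}
Both statements remain true if the signs of $u-\ell$ and $R$ are reversed.
\end{lemma}

\begin{proof}
We have $R=\Sigma\,\partial(u-\ell)-[\cF(\xi,u)-\cF(\xi,\ell)]$, which gives (a). In (b), $R=0$ at both points. At an interior one, $R'=\xi\Sigma(u-\ell)''\ge0$. At $\xi_0$, $R'=(\dot\Sigma-\cF_u)(u-\ell)'\ge0$. So the third divided difference of $R$ with double nodes at the two points is nonnegative, in either variable.
\end{proof}

\begin{lemma}\label{hlemma}
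$\Lambda$ is nondecreasing. The function $\eta=-\dot h=2\dot v$ satisfies $0<\eta\le2b$, and both $\eta/\xi$ and $(\eta-\dot\eta)/\xi$ are positive and nonincreasing.
\end{lemma}

\begin{proof}
\textbf{Step 1: Monotonicity of $\Lambda$.} Differentiating \eqref{alg} and eliminating $S$ gives
\begin{equation}\label{ricL}
\Sigma\dot\Lambda=U_0(\Lambda)\Sigma+b\,\Gamma(\Lambda)(X-1)-2bX,
\end{equation}
where
\[
U_0(\ell)=\frac{(b+\ell)(2b-(N-2)\ell)}N,\qquad \Gamma(\ell)=\ell+\frac2N(b+\ell).
\]
Note that $U_0>0$ on $[0,1]$. Suppose $\dot\Lambda(\xi_*)<0$, and apply Lemma~\ref{contact}(a) with the constant $\ell=\Lambda(\xi_*)$. Here $\xi_1>0$ since $\Lambda(0+)=0$, and $R$ is concave in $X$. This is a contradiction, so $\dot\Lambda\ge0$.

The function $\Gamma(\Lambda)(1-1/X)$ is nonpositive for $X\le1$ and increasing for $X\ge1$. By \eqref{ricL} it equals $2$ at $X_0$. So \eqref{ricL} also gives
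\begin{equation}\label{Ubound}
\dot\Lambda\le U_0(\Lambda).
\end{equation}

\textbf{Step 2: $\Lambda$ is concave in $X$.} Otherwise its concave envelope provides a nondecreasing affine function $\ell(X)\ge\Lambda$, with equality at two points $0\le X_1<X_2\le X_0$. If $X_1=0$, then $\Lambda=O(X)$, contradicting $S(0+)=0$. So $X_1>0$. At $X_2$ we have $\dot\ell\le\dot\Lambda\le\ell$, and $\ell-\dot\ell$ is nonincreasing. Hence $0\le\dot\ell\le\ell<1$ on $[X_1,X_2]$.

Up to a quadratic polynomial in $X$, $R=\Sigma U$ with $U=U_0(\ell)-\dot\ell$. We have
\[
XU_X=\Big(\frac{(4-N)b-2(N-2)\ell}{2N}-1\Big)\dot\ell,\qquad X^2U_{XX}=-\frac{N-2}{2N}\dot\ell^2 .
\]
With $\tau=-XY_{XXX}/Y_{XX}\in[\frac32,\frac52]$, \eqref{cb2} gives
\begin{align*}
\frac{XR_{XXX}}{|Y_{XX}|}&\ge\tau U_0+(3-\tau)\dot\ell+\frac{3(N-2)}N\dot\ell(\ell-\dot\ell)-\frac{3(4-N)}{2N}b\dot\ell\\
&\ge\frac32\Big(U_0+\frac{\dot\ell}3-\frac{4-N}Nb\dot\ell\Big).
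\end{align*}
This is clearly positive if $N\ge4$, or if $N=3$ and $b\le1$. In the other cases it is positive because $2b-(N-2)\ell\ge(4-N)b$ and $b+\ell>\dot\ell$. This contradicts Lemma~\ref{contact}(b). Hence $\ddot\Lambda\le2\dot\Lambda$.

\textbf{Step 3: The function $\eta$.} By \eqref{alg},
\[
\eta=2b-\Lambda h=b(\eta_1+\eta_2),\qquad \eta_1=\frac{Y-1}S-(N-2),\qquad \eta_2=\frac{(1-c)\xi^2}S .
\]
Lemma~\ref{cbf} gives
\[
\frac{Y-1}S=2bn\int_0^1t^{2b-1}\exp\Big(-\int_t^1\Lambda(u\xi)\frac{du}u\Big)dt .
\]
By Step 2, $\eta_1$ is convex in $X$. By Step 1,
\[
\eta_1\ge\Theta:=\frac{2b-(N-2)\Lambda}{2b+\Lambda}>0 .
\]
Hence $\eta>0$ and $\eta-\dot\eta=(1-\Lambda)\eta+\dot\Lambda h>0$. It remains to prove $J:=(\partial-1)^2\eta\ge0$.

The first formula for $\eta$ and Step 2 give
\[
J=(1-\Lambda)^2\eta+\dot\Lambda\big(2\eta+(2-\Lambda)h\big)-\ddot\Lambda h\ge\dot\Lambda(3\eta-2b).
\]
So we may assume $\eta<2b/3$, and then $\eta_2<2/3$. Since $(\partial-1)^2=4X^2\partial_X^2+1$, the second formula gives
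\[
J/b\ge\eta_1+\big((1-\Lambda)^2-\dot\Lambda\big)\eta_2\ge\Theta-\tfrac23\dot\Lambda .
\]
This is nonnegative in each of the following cases, which are exhaustive because $b<1$ forces $N\le3$.
\begin{itemize}
\item If $b\ge1$, then $\Theta\ge\frac{2b}{2b+1}(1-\Lambda)\ge\frac23\dot\Lambda$.
\item If $N\le3$ and $b\le N/4$, then \eqref{Ubound} gives $\dot\Lambda\le\frac{(b+1)(2b+1)}N\Theta\le\frac32\Theta$.
\item If $N\le3$ and $b>N/4$, then $\Theta\ge\frac{2b-N+2}{2b+1}\ge\frac15$, while $\dot\Lambda\le\frac14$. \qedhere
\end{itemize}
\end{proof}

By Lemma~\ref{hlemma}, $S$ is log-convex in $\log\xi$. So is $Y-1=n\,\cI S$. Together with $Y''<0$ this gives
\begin{equation}\label{qdef}
0<\frac{\dot Y}Y<\frac{\dot Y}{Y-1}\le q<1,\qquad q:=\frac{\ddot Y}{\dot Y}.
\end{equation}

\subsection{The principal eigenfunction}

\begin{lemma}\label{phi}
We have $\dot\varphi>0$ and $\varphi(0+)=0$. The functions $E=\dot\varphi/\varphi$ and $K=\ddot\varphi/\dot\varphi$ are bounded and strictly decreasing, and $E\ge K>1$. Both $\varphi$ and $E$ are convex in $\xi$.
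\end{lemma}

\begin{proof}
Put $\hat s=b^2s_0$. By \eqref{cL},
\begin{equation}\label{ricE}
\Sigma\dot E=\hat s-\Sigma E(E+b)+b(\xi^2-1)E-2b\xi^2 .
\end{equation}
We have $\rho^nw^2\varphi_\rho=\int_0^\rho(s_0-V)\varphi w^2t^n\,dt$. This tends to $0$ at infinity, and $V$ is strictly decreasing in $\rho$. So $\varphi_\rho<0$ for $\rho>0$, and $s_0<\max V$. With \eqref{ricE} at $\xi_0$, we get $E>0$ on $(0,\xi_0]$. Also $E(0+)=b(\sqrt{1+s_0}-1)>0$, so $\varphi$ and $\dot\varphi$ vanish at $0$.

\textbf{Step 1: $E$ is decreasing.} Suppose $\dot E(\xi_*)>0$, and apply Lemma~\ref{contact}(a) with the constant $\ell=E(\xi_*)$. Then $R(\xi_*)>0$ and $R\le0$ at $\xi_1$ and $\xi_2$. This also holds if $\xi_1=0$, since then $\ell\ge E(0+)$ and $R(0)=\hat s-\ell(\ell+2b)$. But $R$ is strictly convex in $X$, a contradiction. Strict convexity of $R$ also shows that $E$ is not constant. By analyticity $E$ is strictly decreasing, and $K=E+\dot E/E\le E$.

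\textbf{Step 2: $K(\xi_0)>1$.} For $\beta<\xi_0$ put
\begin{gather*}
\hat s_\beta=2bX_0-b(X_0-1)\frac{\xi_0}{\xi_0-\beta},\\
Q_\beta=(b^2\cL-\hat s_\beta)(\xi-\beta)=\xi\big((1+b)Y+b\big)-2b\beta\xi^2-\hat s_\beta(\xi-\beta).
\end{gather*}
Then $Q_\beta'''<0$ by \eqref{cb1}. At $\xi_0$ we have $Q_\beta=0$ and
\[
Q_\beta'=(1+b)\dot Y-4b\beta\xi_0+\frac{b(X_0-1)\beta}{\xi_0-\beta},\qquad
\xi_0Q_\beta''=(1+b)(\dot Y+\ddot Y)-4b\beta\xi_0 .
\]
If $Q'_\beta(\xi_0)\le0\le Q''_\beta(\xi_0)$, then $Q_\beta>0$ on $(0,\xi_0)$. Using $(\xi-\beta)_+$ in the Rayleigh quotient for $s_0$, we obtain
\begin{equation}\label{subsol}
Q_\beta'(\xi_0)\le0\le Q_\beta''(\xi_0)\quad\Longrightarrow\quad\hat s>\hat s_\beta .
\end{equation}

In the rest of this step all functions are evaluated at $\xi_0$. Let $B=(N+2)\Lambda-2$. From \eqref{alg}, \eqref{ricL} and the derivative of \eqref{sys},
\[
2X_0=S(B+N+\delta),\qquad \dot Y=cSB,\qquad A:=(1-q)B=\delta(3\Lambda-2)-2n(1-\Lambda).
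\]
By \eqref{qdef}, $B>0$ and $A>0$. Hence $\Lambda>\frac23$, and
\[
B\ge\tfrac23n,\qquad B\ge N(2\Lambda-1),\qquad A\le\delta(3\Lambda-2).
\]
We claim $q\ge\frac13$. If $b\le\frac23$, then $1-q=A/B\le\delta/N\le b$. If $b\ge\frac23$, then \eqref{qdef} and \eqref{sys} give $q\ge\frac{2bB}{2n(1+b)-B}\ge\frac{2b}{3b+2}$. This proves the claim, and therefore
\begin{equation}\label{qineq}
N(1-q)\le\frac A{2\Lambda-1}\le\frac{A\Lambda}{3\Lambda-2}\le\frac{2\delta+A}3\le q(2\delta+A).
\end{equation}

The value $\beta_*=\xi_0\frac{(1+q)B}{2(B+N+\delta)}<\xi_0$ gives $Q_{\beta_*}''=0$. By \eqref{qineq},
\[
Q_{\beta_*}'=bSB\Big(\frac{N(1+q)}{2N+2\delta+A}-q\Big)\le0 .
\]
So $\hat s>\hat s_{\beta_*}$. By \eqref{ricE}, $\hat s=\hat s_{\beta_0}$ with $\beta_0=\xi_0(1-1/E)$. Since $\hat s_\beta$ decreases in $\beta$, we get $\beta_0<\beta_*$ and $Q''_{\beta_0}>0$. Then \eqref{subsol} forces $Q'_{\beta_0}>0$.

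Normalize $\varphi'(\xi_0)=1$. Then $\varphi-(\xi-\beta_0)$ and its derivative vanish at $\xi_0$, and $b^2\cL-\hat s$ maps it to $-Q_{\beta_0}$. Differentiating at $\xi_0$ gives
\[
Q'_{\beta_0}=\xi_0\big(b(X_0-1)-\dot\Sigma\big)\varphi'' .
\]
Thus $\varphi''(\xi_0)>0$, that is, $K(\xi_0)>1$.

\textbf{Step 3: $K$ is decreasing.} Let $P=1/E$. Applying $\partial$ to $b^2\cL\varphi=\hat s\varphi$ gives
\[
\Sigma\dot K=\hat s-(K+b)(K\Sigma+\dot\Sigma)+b(\xi^2-1)K-4b\xi^2P,\qquad \dot P=1-KP .
\]
Suppose $\ell:=K(\xi_*)>1$ and $\dot K(\xi_*)>0$. Apply Lemma~\ref{contact}(a), treating $P$ as a given coefficient. If $\xi_1=0$, then $\ell\varphi-\dot\varphi$ increases from $0$ on $(0,\xi_*)$. This gives $E(\xi_*)<\ell$, contradicting $E\ge K$. Hence $\xi_1>0$, and $R(\xi_*)>0$ while $R\le0$ at $\xi_1$ and $\xi_2$.

Let $P_*=1/\ell-\alpha\xi^{-\ell}$ agree with $P$ at $\xi_*$. Then $\alpha\ge0$, since $E\ge K$. From
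\[
\partial\big(\xi^\ell(P-P_*)\big)=\xi^\ell(\ell-K)P
\]
we get $0<P\le P_*$ on $[\xi_1,\xi_2]$. In particular $\alpha\xi^{-\ell}<1$ there. Let $R_*$ be $R$ with $P$ replaced by $P_*$. Then $R_*\le R$, with equality at $\xi_*$, so $R_*$ is not convex on $[\xi_1,\xi_2]$. However, \eqref{cb1} and $c(\ell+b)\ge b$ give
\begin{align*}
R_*''&=-(\ell+b)\big((\ell+2)Y''+\xi Y'''\big)+2c(\ell+b)(\ell+2)+2b\ell-\frac{8b}\ell-4b(2-\ell)(\ell-1)\alpha\xi^{-\ell}\\
&\ge2b(\ell+2)+2b\ell-8b-4b(\ell-1)=0 .
\end{align*}
This contradiction shows that $\dot K\le0$ wherever $K>1$. By Step 2, $K>1$ and $\dot K\le0$ everywhere. In particular $\varphi$ is convex. As $E$ is not constant, neither is $K$, so $K$ is strictly decreasing.

\textbf{Step 4: $|\dot E|\le E$.} If $\dot E<-E$ at $\xi_*$, apply Lemma~\ref{contact}(a) to \eqref{ricE} with $\ell=\xi_*E(\xi_*)/\xi$. Then $\xi_1>0$, and $\ell>1$ on $[\xi_1,\xi_2]$. Up to an affine function of $\xi$,
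\[
-R=Y\ell\,(\ell-1)+bY\ell+b\ell+2b\xi^2 .
\]
This is convex, because $Y\ell$ and $\ell-1$ are positive, decreasing and convex. That contradicts Lemma~\ref{contact}(a).

\textbf{Step 5: $E$ is convex.} Otherwise there is $\ell=\ell_0-\ell_1\xi\le E$, with $\ell_1\ge0$ and equality at two points $0\le\xi_1<\xi_2\le\xi_0$.

If $\xi_1=0$, then $R<0$ near $0$, since $R(0)=0$ and $(Y-1)/\xi\to\infty$. For $\xi<1$ the right side of \eqref{ricE} decreases in $E>0$. So $\Sigma\,\partial(E-\ell)\le R<0$ near $0$, contradicting $E\ge\ell$. Hence $\xi_1>0$.

By Step 4, $\ell_1\xi\le\ell$ at $\xi_2$, and hence on $[\xi_1,\xi_2]$. There $U=\ell(\ell+b)-\ell_1\xi>0$, and
\begin{align*}
-R'''&=Y'''U+3(2c-Y'')\ell_1(2\ell+b+1)+6(Y'-2c\xi)\ell_1^2+6b\ell_1\\
&\ge Y'''U+12c\ell_1(\ell-\ell_1\xi)>0 .
\end{align*}
This contradicts Lemma~\ref{contact}(b).
\end{proof}

\section{Rank One Reduction and a Moment Inequality}\label{s3}

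Put $\theta=\frac{r-2}{p-1}$ and $g=X^\theta/\langle X^\theta,1\rangle$. Let $\mu$ be the signed spectral measure of $\cL$ for the pair $(g,V)$. Then
\[
G(\lambda)=\langle g,(\cL-\lambda)^{-1}V\rangle=\int\frac{d\mu(s)}{s-\lambda},\qquad
\Im G(i\omega)=\omega H(\omega^2),\qquad H(y):=\int\frac{d\mu(s)}{s^2+y}.
\]
Since $g$, $V$ and $\varphi$ are positive, so are $\mu_0:=\mu(\{s_0\})$ and $\mu(\R)$. Write $[f]_k=\int fw^k\,dx/\int w^k\,dx$. Integration by parts gives $[h]_k=N/k$, so \eqref{ids} yields
\begin{equation}\label{G0}
G(0)=1,\qquad G'(0)=H(0)=[v]_r=\frac1{p-1}-\frac N{2r}.
\end{equation}
Thus $G'(0)$ has the sign of $r-r_c$.

We use the standard theory of rank one perturbations \cite[Chapter IV]{Kato}, in the form given in \cite[Section 3]{CKW}; the dimension plays no role in it.
\begin{itemize}
\item The spectrum of $L_\gamma$ in $\Re\lambda\ge-\frac12$ consists of finitely many eigenvalues, which are bounded locally uniformly in $\gamma$. So strict spectral stability means that there is no eigenvalue with $\Re\lambda\ge0$.
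\item For $\gamma\ne0$, the eigenvalues with $\Re\lambda\ge0$ are the zeros of $1-\gamma G$, and their algebraic multiplicities are the orders of the zeros. The point $s_0$ is not an eigenvalue, as $G$ has a pole there.
\item $N_+(L_\gamma)$ changes only when such zeros cross $i\R$.
\end{itemize}

Let $\Pi$ be the orthogonal projection onto $\varphi^\perp$, and let $\nu\ge0$ be the spectral measure of $\Pi1\ne0$. It is supported in $(-\infty,0)$. For $t\ge0$ set
\[
M_k(t)=\int|s|^ke^{st}\,d\nu(s)\quad(0\le k\le3),\qquad a_1=\frac{M_2}{M_1},\qquad a_2=\frac{M_3}{M_2},\qquad s_*^2=\frac{M_2(0)}{M_0(0)} .
\]
These are finite by \eqref{ids}. By the Cauchy--Schwarz inequality, $M_1/M_0\le a_1\le a_2$, and $a_1$ is nonincreasing.

\begin{lemma}\label{moment}
$s_*<s_0$.
\end{lemma}

\begin{proof}
We have
\[
\int(s_0^2-s^2)\,d\nu=s_0^2\langle1,1\rangle-\langle V,V\rangle=\langle1,1\rangle\big(s_0^2-(p-1)^2[X]_2[X]_{p+1}\big).
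\]
Testing the equation for $w$ with $w^{k-1}$ gives $[X]_k=1+(k-1)[\Sigma]_k$. The quantity $k[\Sigma]_k=N[hS]_k/[h]_k$ is strictly increasing in $k$, because $S$ is a strictly increasing function of $w$. The Rayleigh quotient of $L_0$ at $w^{(p+1)/2}$ now gives
\[
\frac{s_0}{p-1}\ge1+\frac{3p+1}4[\Sigma]_{p+1}>1+\frac p2[\Sigma]_{p+1}+\frac12[\Sigma]_2=\frac{[X]_{p+1}+[X]_2}2\ge\sqrt{[X]_2[X]_{p+1}} .\qedhere
\]
\end{proof}

\section{Sign Estimates on the Imaginary Axis}\label{s4}

Let $\epsilon_1,\dots,\epsilon_k$ be alternating signs. A radial function $f$ has \emph{type} $(\epsilon_1,\dots,\epsilon_k)$ if the half-line $\rho\ge0$ splits into $k$ consecutive, possibly empty, intervals with $\epsilon_jf\ge0$ on the $j$th.

The semigroup $e^{t\cL}$ preserves each type. Indeed, the radial heat kernel is totally positive \cite{KM}. Such a kernel does not increase the number of sign changes, and it preserves the order of the signs when their number is unchanged \cite[Chapter 5, \S3]{Karlin}. Types are also preserved by positive multipliers and by $L^2$ limits, so the Trotter product formula gives the claim.

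\begin{lemma}\label{pattern}
For $a\ge0$ and $C\in\R$, the function $C\varphi-(\cL+a)V$ is not identically zero and has type $(+,-,+,-)$.
\end{lemma}

\begin{proof}
By \eqref{ids}, $(\cL+a)V$ is a positive multiple of $\xi^2(\Sigma+\tilde a)$ for some $\tilde a>0$. The derivative of $\xi^2(\Sigma+\tilde a)/\varphi$ has the sign of
\[
Z=D(\Sigma+\tilde a)+\dot\Sigma,\qquad D=2-E .
\]
It suffices to show that $Z\not\equiv0$ and that, as $\xi$ increases, the signs of $Z$ form a subsequence of $(-,+,-)$. By Lemma~\ref{phi}, $D$ is strictly increasing and concave.

Let $\xi_m\in(0,\xi_0)$ be the maximum point of $\Sigma$. There \eqref{alg} gives $b(\xi^2-1)=(n\Lambda-b)\Sigma$. Differentiate \eqref{ricE} and use $\ddot E=(K-2E)\dot E+E\dot K$. At $\xi_m$ this gives
\[
2b\xi^2(E-2)=\Sigma\big[(K+2b-n\Lambda)\dot E+E\dot K\big]\le0,
\]
since $K+2b>1+2b>n$. So $D(\xi_m)\ge0$.

Clearly $Z\ge0$ where $\xi\le\xi_m$ and $D\ge0$. Two intervals remain: $\{\xi>\xi_m\}$, where $\dot\Sigma<0<D$, and $\{D<0\}$, where $\dot\Sigma>0$. At a zero of $Z$ in either of them,
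\[
\dot Z=\dot\Sigma\,\Omega,\qquad \Omega=\frac{\ddot\Sigma}{\dot\Sigma}-\frac{\dot D}D+D .
\]
So it is enough to prove $\Omega>0$ at such a zero.

Put $u=\xi/\xi_m$, $z=2c\xi/Y'(\xi)$ and $\kappa=(1-q)/2$, with $q=q(\xi)$ as in \eqref{qdef}. Concavity gives $0\le D(\xi_m)\le D+\dot D(1-u)/u$. In both intervals, therefore,
\[
-\frac{\dot D}D\ge\frac u{1-u},\qquad\text{and}\qquad \frac{\ddot\Sigma}{\dot\Sigma}=2-\frac{2-q}{1-z}.
\]
Since $\xi^3Y''$ is decreasing, $2c\xi_m=Y'(\xi_m)\le Y'(\xi)+\frac12\xi Y''(\xi)(1-u^2)$. That is,
\[
z\le\bar z:=u(1-\kappa+\kappa u^2),\qquad\text{where}\quad 1-\bar z=(1-u)\chi,\quad \chi=1+\kappa(u+u^2).
\]

\textbf{Case 1: $\xi>\xi_m$.} Here $1<z\le\bar z$ and $D>0$, so
\[
\Omega>2-\frac{2-q}{(1-u)\chi}+\frac u{1-u}=\frac{q+\kappa u^2}\chi>0 .
\]

\textbf{Case 2: $D<0$.} Here $z\le\bar z\le u<1$. From $Z=0$ and $\dot Y/Y\le q$,
\[
-D<\frac{\dot\Sigma}\Sigma=\frac{(1-z)\dot Y}{Y-z\dot Y/2}\le\frac{2q(1-z)}{2-qz}.
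\]
Hence
\[
\Omega>\frac u{1-u}-\frac{(2-q)^2z}{(1-z)(2-qz)}\ge\frac u{1-u}\cdot\frac{\chi(2-qu)-(2-q)^2(1-\kappa+\kappa u^2)}{\chi(2-qu)} .
\]
For fixed $q$, the last numerator is a cubic in $u$ whose coefficients of $u^2$ and $u^3$ are negative. It equals $q^2(3-q)/2$ at $u=0$ and vanishes at $u=1$. By concavity it is nonnegative on $[0,1]$.
\end{proof}

Define
\[
m(t)=\langle g,e^{t\cL}\Pi V\rangle=\int_{s<0}e^{st}\,d\mu(s),\qquad t\ge0 .
\]
The next lemma takes the place of the explicit spectral weights of the one-dimensional problem.

\begin{lemma}\label{diffineq}
Let $r>2$. For each $t\ge0$ there is $a\in[a_1(t),a_2(t)]$ such that $\frac{dm}{dt}(t)+a\,m(t)\le0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The negative interval.} For $a\ge a_1(t)$ let $\psi=-e^{t\cL}\Pi(\cL+a)V$. We also allow $a=\infty$, where $\psi$ means the limit $-e^{t\cL}\Pi V$ of $\psi/a$. By Lemma~\ref{pattern}, $\psi$ has type $(+,-,+,-)$. It is real analytic, as $\cL$ has analytic coefficients. It is not identically zero; for $a=\infty$ this is because $E$ is not constant. We have $\langle\varphi,\psi\rangle=0$, and by \eqref{ids},
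\begin{equation}\label{pairings}
\begin{gathered}
\langle1,\psi\rangle=aM_1-M_2,\qquad\langle V,\psi\rangle=M_3-aM_2,\\
\langle v,\psi\rangle=M_1-aM_0,\qquad\langle g,\psi\rangle=-\frac{dm}{dt}-am .
\end{gathered}
\end{equation}
Put
\[
\Psi(\zeta)=\int_{\{\xi>\zeta\}}\psi\,w^2dx,\qquad I(F)=\int_0^{\xi_0}F\Psi\,\frac{d\xi}\xi .
\]
By Fubini's theorem, $\langle F,\psi\rangle=I(\dot F)$ for monotone $F$ of finite norm, provided $F(0+)=0$ or $\langle1,\psi\rangle=0$. Thus $I(\dot\varphi)=0$. As $\theta>0$, we must find $a\in[a_1,a_2]$ with $I(\xi^{2\theta})\ge0$. From \eqref{pairings},
\begin{equation}\label{known}
I(\eta)\le0\ \text{ if }a=a_1,\qquad I(\xi^2)=0\ \text{ if }a=a_2,\qquad I(\xi^2)\le0\ \text{ if }a\ge a_2 .
\end{equation}

We have $\Psi(\xi_0)=0$ and $\Psi(0)=\langle1,\psi\rangle\ge0$. By the type of $\psi$, the set $\{\Psi<0\}$ is an interval $(\xi_-,\xi_+)$. It is nonempty because $I(\dot\varphi)=0$. The zeros of $\Psi$ in $(0,\xi_0)$ are isolated, so $\xi_\pm$ depend continuously on $(t,a)$.

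Let $2\vartheta(t,a)$ be the mean of $K$ over $(\xi_-,\xi_+)$ with respect to $d\xi/\xi$, understood as $K(0+)$ if $\xi_-=0$. Then $\vartheta$ is continuous and $\vartheta>\frac12$. If $\xi_->0$, then $\xi^{2\vartheta}/\dot\varphi$ takes equal values at $\xi_\pm$.

Subtracting a multiple of $\dot\varphi$ from $F$ gives the following rule.
\begin{itemize}
\item[$(*)$] $I(F)>0$ if $F/\dot\varphi$ is first strictly decreasing and then strictly increasing, with equal values at $\xi_\pm>0$. The same holds if $\xi_-=0$ and $F/\dot\varphi$ is strictly increasing.
\end{itemize}
By Lemma~\ref{phi}, each $\xi^k/\dot\varphi$ is strictly log-convex in $\log\xi$. Hence $(*)$ gives
\begin{equation}\label{matched}
I(\xi^{2\vartheta})>0 .
\end{equation}

\textbf{Step 2: $\vartheta(t,a_2(t))<1$.} By \eqref{known} and \eqref{matched}, $\vartheta\ne1$ on the connected set $\{t\ge0,\ a_2(t)\le a\le\infty\}$. So it suffices to consider $t=0$ and $a=\infty$. There $\psi=C\varphi-V$ for a constant $C$, and $\xi_->0$ since $\Psi(0)=M_1(0)>0$. We have $\psi(\xi_-)\ge0\ge\psi(\xi_+)$, so $V/\varphi$ is not larger at $\xi_-$ than at $\xi_+$. As $E$ is strictly decreasing, $\xi^2/\dot\varphi=\xi^2/(E\varphi)$ is strictly smaller at $\xi_-$ than at $\xi_+$. This means $\vartheta<1$.

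\textbf{Step 3: The choice of $a$.} If $\theta=\vartheta(t,a)$ for some $a\in[a_1,a_2]$, we use \eqref{matched}. Otherwise, by continuity, $\theta<\vartheta(t,a_2)$ or $\theta>\vartheta(t,a_1)$.

Suppose $\theta<\vartheta(t,a_2)$ and take $a=a_2$. If $\xi_-=0$, Step 2 and $(*)$ would give $I(\xi^2)>0$, so $\xi_->0$. Since $\theta<\vartheta<1$, there is $\beta>0$ such that $(\xi^{2\theta}+\beta\xi^2)/\dot\varphi$ takes equal values at $\xi_\pm$. This function is strictly convex in $\log\xi$. So $(*)$ and \eqref{known} give $I(\xi^{2\theta})>0$.

Suppose $\theta>\vartheta(t,a_1)$ and take $a=a_1$. If $\xi_-=0$, then $(*)$ applies directly to $\xi^{2\theta}$. Let $\xi_->0$. The function $\eta/\dot\varphi$ is strictly decreasing, since $\dot\eta<\eta<K\eta$. So there is $\beta>0$ such that $(\xi^{2\theta}+\beta\eta)/\dot\varphi$ takes equal values at $\xi_\pm$. Its derivative has the sign of
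\[
2\theta-K-\beta\xi^{1-2\theta}\Big((K-1)\frac\eta\xi+\frac{\eta-\dot\eta}\xi\Big).
\]
This is strictly increasing, by Lemmas~\ref{hlemma} and~\ref{phi} and because $2\theta>1$. So $(*)$ and \eqref{known} give $I(\xi^{2\theta})>-\beta I(\eta)\ge0$.
\end{proof}

\begin{lemma}\label{freq}
If $r>1$ and $r\ge r_c$, then $H(y)>0$ for all $y>0$. If $r=r_c>1$, then also $G''(0)>0>G'''(0)$.
\end{lemma}

\begin{proof}
Write $y=\omega^2$ with $\omega>0$. By \eqref{G0}, $H(0)\ge0$. Note that $H(y)=G'(0)-\frac16G'''(0)y+O(y^2)$.

\textbf{Case 1: $1<r\le2$.} By \eqref{ids}, $(s_0^2-\cL V)/V$ is convex in $X$. Hence $\psi=e^{t\cL}(s_0^2-\cL^2)1$ has type $(+,-,+)$. We have $\langle\varphi,\psi\rangle=0$, and by Lemma~\ref{moment},
\[
\langle1,\psi\rangle=\int(s_0^2-s^2)e^{st}\,d\nu\ge e^{-s_0t}\int(s_0^2-s^2)\,d\nu>0 .
\]
Let $(\xi_-,\xi_+)$ be the middle interval of the type. It is nonempty, since $\psi\perp\varphi$. If $\xi_-=0$, then $(\varphi-\varphi(\xi_+))\psi\ge0$, which contradicts $\langle1,\psi\rangle>0$. So $\xi_->0$.

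Since $\theta\le0$, there are $\alpha\ge0$ and $\beta>0$ such that the convex function $g+\alpha\varphi-\beta$ of $\xi$ vanishes at $\xi_\pm$. Its product with $\psi$ is nonnegative. Therefore
\[
j(t):=\langle g,\psi\rangle=\int_{s<0}\frac{s_0^2-s^2}s\,e^{st}\,d\mu(s)\ge\beta\langle1,\psi\rangle>0 .
\]
Integrating in $t$ gives
\begin{gather*}
(s_0^2+y)H(y)=s_0^2H(0)+\int_0^\infty j(t)(1-\cos\omega t)\,dt,\\
\tfrac12s_0^2G''(0)=1+\int_0^\infty t\,j(t)\,dt .
\end{gather*}
All the assertions follow from these two formulas.

\textbf{Case 2: $r>2$.} By Lemma~\ref{diffineq}, $\frac{dm}{dt}+a_1m\le0$ where $m\ge0$, and $\frac{dm}{dt}+a_2m\le0$ where $m\le0$. So there is $T\in[0,\infty]$ with $m>0$ on $[0,T)$ and $m\le0$ on $[T,\infty)$. Write $m=m_+-m_-$. Then $m_+$ is nonincreasing and $m_-/M_2$ is nondecreasing. We have
\begin{equation}\label{Hsine}
H(y)=\frac{\mu_0}{s_0^2+y}+\int_0^\infty m(t)\frac{\sin\omega t}\omega\,dt,\qquad H(0)=\frac{\mu_0}{s_0^2}+\int_0^\infty t\,m(t)\,dt .
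\end{equation}
If $m_-=0$, both integrals are nonnegative, so $H>0$ on $[0,\infty)$ and we are done. Assume $m_-\ne0$. For $f\ge0$ put
\[
\cR[f]=\int_0^\infty f(t)\frac{\sin\omega t}\omega\,dt\Big/\int_0^\infty tf(t)\,dt .
\]
For $k>0$ and $\tau\ge0$ we have $\int_\tau^\infty te^{-kt}dt=(1+k\tau)e^{-k\tau}/k^2$ and
\begin{equation}\label{tail}
\int_\tau^\infty e^{-kt}\frac{\sin\omega t}\omega\,dt=e^{-k\tau}\,\frac{\cos\omega\tau+k\omega^{-1}\sin\omega\tau}{k^2+y}\le e^{-k\tau}\min\Big\{\frac{1+k\tau}{k^2+y},\frac1y\Big\}.
\end{equation}

The function $m_-$ is a positive superposition of the functions $f_\tau=M_2\mathbf 1_{[\tau,\infty)}$ with $\tau\ge T$. By \eqref{tail}, $\cR[f_\tau]$ is at most the mean of $s^2/(s^2+y)$ with respect to $(1+|s|\tau)e^{-|s|\tau}d\nu$. The weight decreases in $|s|$, so removing it can only increase this mean. Jensen's inequality then gives
\begin{equation}\label{bad}
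\cR[m_-]\le\frac{s_*^2}{s_*^2+y}.
\end{equation}

Suppose $T>0$ and put $a=a_1(T)$. We claim that
\begin{equation}\label{good}
\cR[m_+]\ge\max\{\cR[m_-],0\}.
\end{equation}
Since $a_1$ is nonincreasing, so is $e^{at}m_+$. Thus $m_+$ is a positive superposition of the functions $e^{-at}\mathbf 1_{[0,\tau)}$. Subtracting \eqref{tail} from the integral over $(0,\infty)$ gives $\cR[m_+]\ge a^2/(a^2+y)$. There are three possibilities.
\begin{itemize}
\item If $yT\ge a$, the second bound in \eqref{tail} and $M_0/M_1\ge1/a_1$ give, for $\tau\ge T$,
\[
\cR[f_\tau]\le\frac{M_2(\tau)}{y\,(M_0(\tau)+\tau M_1(\tau))}\le\frac{a^2}{y(1+aT)}\le\frac{a^2}{a^2+y}.
\]
\item If $\omega T\le2$, then $\frac{\sin x}x\ge\frac{\sin\omega T}{\omega T}$ for $0<x\le\omega T$, and the reverse holds for $x\ge\omega T$. So $\cR[m_+]\ge\frac{\sin\omega T}{\omega T}\ge\cR[m_-]$.
\item If $yT<a$ and $\omega T>2$, then $\omega<a/2$. So $\cR[m_+]>\frac45$, while $\cR[m_-]\le\frac1{\omega T}<\frac12$.
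\end{itemize}
This proves \eqref{good}.

Let $\varkappa=\max\{\cR[m_-],0\}$. Whether or not $T>0$, \eqref{Hsine}, \eqref{bad} and \eqref{good} give
\[
H(y)\ge\varkappa H(0)+\frac{\mu_0}{s_0^2}\Big(\frac{s_0^2}{s_0^2+y}-\varkappa\Big)\ge\frac{\mu_0\,(s_0^2-s_*^2)\,y}{s_0^2(s_0^2+y)(s_*^2+y)} .
\]
By Lemma~\ref{moment} this is positive, and it implies $G'''(0)<0$ when $H(0)=0$. In that case $\int t^2m\,dt\le T\int tm\,dt\le0$, so $G''(0)=2\mu_0/s_0^3-\int t^2m\,dt>0$.
\end{proof}

\section{Spectral Analysis of the NLEP}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
The equation $L_1\phi=0$ forces $\phi$ to be a multiple of $(p-1)L_0^{-1}w^p=w$, and $L_1w=0$. The order of the zero of $1-G$ at $0$ is given by \eqref{G0} and Lemma~\ref{freq}. This proves (ii).

For (iii), the signs come from Lemma~\ref{freq}. Put $\gamma=1+\varepsilon^2$ and $\lambda=\varepsilon z$. The equation $\gamma G(\lambda)=1$ becomes
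\[
1+\tfrac12G''(0)z^2+\tfrac16G'''(0)\varepsilon z^3+O(\varepsilon^2)=0 .
\]
At $\varepsilon=0$ it has two simple roots, and the implicit function theorem gives \eqref{expansion}.

\textbf{The case $r\ge r_c$.} By Lemma~\ref{freq}, $G(i\omega)$ is not real for $\omega\ne0$. So for real $\gamma$ the only eigenvalue on $i\R$ is $0$, at $\gamma=1$. Hence $N_+(L_\gamma)=N_+(L_0)=1$ for $\gamma<1$, and $N_+(L_\gamma)$ is constant for $\gamma>1$.

If $r>r_c$, the small eigenvalue near $\gamma=1$ is $-(\gamma-1)/G'(0)+O(|\gamma-1|^2)$, with $G'(0)>0$. If $r=r_c$, the small eigenvalues are given by \eqref{expansion}. In both cases exactly one small eigenvalue has positive real part for $\gamma$ slightly below $1$, and none does for $\gamma$ slightly above $1$. Therefore $N_+(L_\gamma)=0$ for all $\gamma\ge1$. This proves (i).

\textbf{The case $r<r_c$.} Now $G(0)=1$, $G'(0)<0$ and $G(s_0-)=+\infty$. So $G=1/\gamma$ has at least two roots in $(0,s_0)$ when $\gamma>1$ is close to $1$.

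The measure $\mu$ depends continuously on $r$ in total variation. So $(1+y)H$ and $dH/dy$ depend continuously on $r$, uniformly in $y\ge0$. At $r=r_c$, Lemma~\ref{freq} gives $dH/dy>0$ at $0$, and $(1+y)H$ is positive on $(0,\infty)$ with limit $\mu(\R)>0$. Hence, for $r$ slightly below $r_c$, $H$ has exactly one zero $\omega_H^2$. This zero is small, and $dH/dy>0$ there.

As $G''(0)>0$, we have $G(i\omega_H)\in(0,1)$. Put $\gamma_H=1/G(i\omega_H)$. For real $\gamma$, crossings occur only at $1$ and $\gamma_H$. Simple eigenvalues move according to $d\lambda/d\gamma=-1/(\gamma^2G'(\lambda))$, and
\[
G'(0)<0,\qquad \Re G'(i\omega_H)=2\omega_H^2\,\frac{dH}{dy}(\omega_H^2)>0 .
\]
So $N_+$ changes from $1$ to $2$ at $\gamma=1$, and from $2$ to $0$ at $\gamma_H$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{never}]
For $\gamma=0$ the eigenvalue is $s_0$. For $\gamma<0$ there is one in $(s_0,\infty)$, since $G(s_0+)=-\infty$ and $G(+\infty)=0$. For $\gamma>0$ it suffices to find $\lambda\in(0,s_0)$ with $G(\lambda)<0$, since $G(s_0-)=+\infty$.

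\textbf{Step 1: The limit profile.} Let $p\uparrow p_S$, so that $\delta\to0$. By \eqref{ricL} at $\xi_0$, $\frac{2X_0}{X_0-1}<\Gamma(1)=2+\frac\delta N$. Hence $X_0\to\infty$. In the variable $z=\xi_0x$, the function $\tilde w=w/w(0)$ solves $\Delta\tilde w-\tilde w/X_0+\tilde w^p=0$. By continuous dependence for the radial initial value problem, locally uniformly
\[
\tilde w\to W=(1-\tau)^{\frac{N-2}2},\qquad h\to(N-2)\tau,\qquad v\to v_\infty=\frac{N-2}4(1-2\tau),
\]
where $\tau=|z|^2/(N(N-2)+|z|^2)$.

By Lemma~\ref{hlemma}, $h$ increases with $|z|$ and $h\le2\log(1/\tilde w)$. Fix $k\in(N/2,N-2)$, which is possible as $N\ge5$. It follows that $\tilde w(1+|v|)\le C(1+|z|)^{-k}$ for $p$ near $p_S$. Under the normalized measure $W^2dz$, the variable $\tau$ has the beta distribution with parameters $(\frac N2,\frac N2-2)$. By dominated convergence,
\[
[v]_2\to-\frac12,\qquad [v^2]_2\to B:=\frac{N^2-4}{16(N-1)},\qquad s_0\ge[V]_2\to\infty .
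\]

\textbf{Step 2: The limit of the resolvent.} Fix $\lambda>0$. Let $f=(\cL-\lambda)^{-1}1$, regarded as a function of $z$, and let $A=1+|f(0)|$. Then
\[
\Delta f+2\nabla\log\tilde w\cdot\nabla f+(p-1)\tilde w^{p-1}f=(\lambda f+1)/X_0 .
\]
The regular radial solutions of the limit equation are the multiples of $v_\infty$. So along subsequences $A^{-1}$ converges and $f/A\to\alpha v_\infty$ locally uniformly, with $\alpha\ne0$ if $A\to\infty$.

Take $R$ with $v_\infty(R)<0$. For $p$ near $p_S$, the function $-v$ is positive on $|z|\ge R$ and satisfies $(\cL-\lambda)(-v)\le-1$ there. So the maximum principle holds for $\cL-\lambda$ in this region, and it gives $|f|\le CA|v|$ there. We may therefore pass to the limit in the identity $[f(1-\lambda v)]_2=[v]_2$, which follows from $\cL v=1$. The result is $\alpha(1+2\lambda B)=\lim A^{-1}$. Hence $A$ stays bounded, and locally uniformly
\[
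u:=(\cL-\lambda)^{-1}V=1+\lambda f\ \longrightarrow\ u_\infty=1+\frac\lambda{1+2\lambda B}\,v_\infty .
\]

\textbf{Step 3: The sign of $G$.} As $\lambda\to\infty$, the coefficient of $v_\infty$ tends to $1/(2B)$. Since $N\ge5$, we have $v_\infty(\infty)=-\frac{N-2}4<-2B$. If $r\le\frac N{N-2}$, then $\int W^rdz=\infty$. If $r>\frac N{N-2}$, the mean of $v_\infty$ with respect to $W^rdz$ is $\frac{N-2}4-\frac N{2r}$. This is less than $-2B$ exactly when $r<\frac{4(N-1)}{3(N-2)}$. In both cases we can fix $\lambda$, and then $R$, so large that
\[
u_\infty(R)<0,\qquad \int_{|z|<R}W^ru_\infty\,dz<0 .
\]
For $p$ near $p_S$ we have $\lambda<s_0$, and the same two inequalities hold for $u$ and $\tilde w$. Since $(\cL-\lambda)u=V>0$, the maximum principle gives $u\le0$ on $|z|\ge R$. Therefore $G(\lambda)=[u]_r<0$.
\end{proof}

\end{document}
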